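\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\slint}{{-}\hspace{-1.05em}\int}

\begin{document}

\title{The canonical trace for operators of variable order}
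\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider log-polyhomogeneous pseudodifferential operators on a closed $n$-manifold $X$ whose order is a smooth real function $\nu$ on $S^*X$. For a constant integer order $\ge -n$, the canonical trace of Kontsevich and Vishik requires a parity condition. We show that a variable order may pass through the integers with no such condition. In particular, the canonical trace exists for all operators whose order is a Morse function.

For a Morse--Bott order, the only obstruction is a critical manifold at an integer level with even index and even coindex. Constant integer order is the case where both are zero, and parity is needed only near such manifolds. For real-analytic orders we give a necessary and sufficient condition for the zeta-regularized trace to be independent of the auxiliary operator $P$. The canonical trace is a finite part integral of the symbol, and it appears as a point mass in a continuous asymptotic expansion of $\Tr(A(P-\lambda)^{-N})$. When $\nu$ is transversal to the integers, all tracial extensions of the operator trace are determined.
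\end{abstract}

\maketitle

\section*{Introduction}

The \emph{canonical trace} $\TR A$ of Kontsevich and Vishik \cite{KV} extends the operator trace to certain pseudodifferential operators ($\psi$do's) $A$ of higher order $\nu$ on a closed manifold $X$ of dimension $n$. Let $P$ be an auxiliary invertible elliptic operator of order $m>0$. Let $C_0(A,P)$ be the constant Laurent coefficient at $s=0$ of
\begin{equation}\label{zeta}
\zeta(A,P,s)=\Tr(AP^{-s}).
\end{equation}
Grubb \cite{G}, building on \cite{KV} and Lesch \cite{L}, treated the following cases:
\begin{enumerate}
\item $\nu<-n$;
\item $\nu\notin\Z$;
\item $\nu\in\Z$, $n$ odd, $A$ of even-even parity;
\item $\nu\in\Z$, $n$ even, $A$ of even-odd parity.
\end{enumerate}
In (3) and (4), $P$ is even-even and of even order. She proved, for classical and for log-polyhomogeneous $A$, that $C_0(A,P)$ is then independent of $P$, is a finite part integral of the symbol, and vanishes on commutators. It is also the coefficient of $(-\lambda)^{-N}$ in the expansion of $\Tr(A(P-\lambda)^{-N})$.

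Paycha and Scott \cite{PS} later computed all Laurent coefficients for holomorphic families of classical operators, and Paycha \cite{P} allowed general holomorphic regularizations in the parity cases. Maniccia, Schrohe and Seiler \cite{MSS} proved that $\TR$ is unique in the cases (1)--(4). Lesch and Neira Jim\'enez \cite{LN} classified the traces on classical operators of a given order, and McDonald \cite{Mc} carried the log-polyhomogeneous theory over to Carnot manifolds. In all these works the order is constant.

We let the order be a function $\nu\in C^\infty(S^*X,\R)$. Operators of variable order go back to Unterberger and Bokobza \cite{UB}; see \cite{FRS} for orders depending on the direction and \cite{Ka} for eigenvalue asymptotics. We know of no earlier construction of a canonical trace for them.

The function \eqref{zeta} now has cuts along the real axis, and $s=0$ generally lies on a cut when $\nu$ takes an integer value $\ge-n$. We define $C_0(A,P)$ by approaching $0$ symmetrically from above and below. This is possible for the orders that we call \emph{tame}, which include all Morse--Bott and all real-analytic functions. We show that $C_0(A,P)$ is a canonical trace up to contributions from a set $Z(\nu)$ of \emph{resonant} critical points of $\nu$, and that a parity condition near $Z(\nu)$ removes these contributions. A Morse--Bott point at an integer level is resonant exactly when its index and coindex are both even. For constant $\nu$ this gives back (1)--(4). For a Morse function, $Z(\nu)$ is empty because $\dim S^*X$ is odd. Thus for an open dense set of orders no restriction on $A$ is needed. (Section 1.)

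These conditions are sharp. If $Z(\nu)\ne\emptyset$, then $C_0(A,P)$ depends on $P$ for some $A$. A resonant Morse--Bott point even excludes every tracial extension of the operator trace to the operators with order in $\nu+\Z$; for other resonant points we leave this stronger question open. When the integers are regular values of $\nu$, the tracial extensions differ from $\TR$ by new residues, one for each component of $\nu^{-1}(\Z)$. (Section 2.)

In the resolvent expansion, the sum over powers of $-\lambda$ becomes a pairing with a distribution in the exponent. The canonical trace is the point mass of this distribution at the power $(-\lambda)^{-N}$. The higher coefficients of the zeta function are canonical traces as well. (Section 3.)

We work with holomorphic families, as in \cite{Gu}, \cite{KV}, \cite{PS}. The new step is to express their traces near $s=0$ as Laplace transforms of oscillatory integrals whose phase is the order function.

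\section{The canonical trace for variable order}

Let $X$ be a closed $C^\infty$ manifold of dimension $n\ge1$, let $E$ be a Hermitian vector bundle over $X$, and let $\N=\{0,1,\dots\}$. For $\nu\in C^\infty(S^*X,\R)$ we put
\[
\bar\nu=\max\nu,\qquad t_j=\nu+n-j\quad(j\in\N).
\]
In local coordinates we write $\xi=r\omega$ with $r=|\xi|$, and $y=(x,\omega)$, $dy=(2\pi)^{-n}dx\,d\omega$. We fix a smooth function $\chi(r)$ that is $0$ near $r=0$ and $1$ for $r\ge1$.

The space $\Psi^\nu$ consists of the $\psi$do's in $E$ whose local symbols satisfy, for all $J$,
\begin{equation}\label{symb}
a-\sum_{j<J}\chi a_j\in S^{\bar\nu-J+1}_{1,0},\qquad
a_j(x,\xi)=r^{\nu(y)-j}\sum_{\sigma=0}^{l_j}a_{j\sigma}(y)\log^\sigma r,
\end{equation}
with smooth $a_{j\sigma}$ and finite $l_j$. For constant $\nu$ it contains the classical operators and the log-polyhomogeneous operators of \cite{L}.

A family $A(s)$, $s\in\C$, is called \emph{holomorphic of order $\nu-s$} if \eqref{symb} holds with $r^{\nu(y)-s-j}$ and with coefficients $a_{j\sigma}(s,y)$ that are entire with values in $C^\infty$. Here $l_j$ is independent of $s$. For each $c\in\R$, the remainder is required to be holomorphic on $\Re s>c$ with values in $S_{1,0}^{\bar\nu-c-J+1}$. The kernel off the diagonal is required to be entire with values in $C^\infty$.

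The form of the terms $a_j$ is preserved by $\partial_x$, by $\partial_\xi$ (which raises $j$ by one), and by $x$-dependent linear changes of $\xi$. Under products the orders add. The usual $S_{1,0}$ expansions for coordinate changes and compositions, whose remainders depend continuously on the symbols, therefore show that these classes are invariantly defined and that $\Psi^\nu\Psi^{\nu'}\subset\Psi^{\nu+\nu'}$. Likewise, composing a holomorphic family of order $\nu-s$ on either side with an element of $\Psi^{\nu'}$ gives one of order $\nu+\nu'-s$.

We call $P$ \emph{admissible} if it is a classical elliptic $\psi$do in $E$ of integer order $m>0$, and neither $P$ nor its principal symbol has eigenvalues in $(-\infty,0]$. (For the condition on $P$ itself, see Remark \ref{noninv}.) By Seeley \cite{S}, $P^{-s/m}$ is then a holomorphic family of order $-s$ without logarithms, equal to $I$ at $s=0$.

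Choose a partition of unity $\varphi_i$ on $X$, and functions $\tilde\varphi_i$ equal to $1$ near $\operatorname{supp}\varphi_i$ and supported in trivializing charts. The kernel of $A-\sum\varphi_iA\tilde\varphi_i$ is smooth and vanishes near the diagonal. The symbols of the operators $\varphi_iA\tilde\varphi_i$ make up the \emph{localized symbol} $a$, defined over the disjoint union $U$ of the charts. Its coefficients have compact support in $Y=U\times S^{n-1}$.

For a holomorphic family and large $\Re s$, the trace is the integral of the symbol. Integrating the terms $a_j$ over $r\ge1$, we find
\begin{equation}\label{cont}
\Tr A(s)=H_J(s)+\sum_{j<J}\sum_{\sigma}\sigma!\int_Y\frac{\tr a_{j\sigma}(s,y)}{(s-t_j(y))^{\sigma+1}}\,dy,
\end{equation}
where
\[
H_J(s)=(2\pi)^{-n}\iint\tr\Bigl(a(s)-1_{\{r\ge1\}}\sum_{j<J}a_j(s)\Bigr)\,dx\,d\xi
\]
is holomorphic for $\Re s>\bar\nu+n+1-J$. Thus $\Tr A(s)$ continues holomorphically to $\C\setminus(-\infty,\bar\nu+n]$. We keep the same notation for the continuation. In particular, $\zeta(A,P,s)$ is defined off the real axis.

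If a function of $\eps>0$ is a finite sum $\sum c_{\beta l}\eps^\beta\log^l\eps+o(1)$ as $\eps\to0$, with real $\beta\le0$ and $l\in\N$, we denote $c_{00}$ by $\LIM$. We set
\begin{equation}\label{fp}
\fp F=\LIM_{\eps\to0}\tfrac12\bigl(F(i\eps)+F(-i\eps)\bigr),\qquad
C_0(A,P)=\fp\zeta(A,P,s/m),
\end{equation}
when these exist. For meromorphic $F$, $\fp F$ is the constant Laurent coefficient. The finite part integral of the localized symbol is
\begin{equation}\label{fpint}
\begin{split}
\slint\tr a={}&(2\pi)^{-n}\iint\tr\Bigl(a-1_{\{r\ge1\}}\sum_{j<J}a_j\Bigr)\,dx\,d\xi\\
&+\sum_{j<J}\sum_\sigma\sigma!\,\fp\int_Y\frac{\tr a_{j\sigma}(y)}{(s-t_j(y))^{\sigma+1}}\,dy,
\end{split}
\end{equation}
for any $J>\bar\nu+n+1$. For constant $\nu$ this is the integral over $x$ of the finite part integral of \cite{L}, \cite{G}.

\begin{definition}\label{tame}
Let $y_0\in S^*X$ with $\nu(y_0)\in\Z$, and put $t=\nu-\nu(y_0)$. The point $y_0$ is \emph{tame} if it has a neighborhood $V$ such that, for every smooth density $g$ with compact support in $V$, the integral $\mathcal I_g(\tau)=\int e^{-i\tau t}g$ has expansions
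\begin{equation}\label{osc}
\mathcal I_g(\pm\tau)\sim\sum_\alpha\tau^{-\alpha}c^\pm_\alpha(\log\tau),\qquad\tau\to+\infty.
\end{equation}
Here the $c_\alpha^\pm$ are polynomials, equal to zero for $\alpha$ outside a locally finite subset of $[0,\infty)$. A tame point is \emph{nonresonant} if $V$ can be chosen so that, for all such $g$,
\begin{equation}\label{nonres}
d_\alpha:=c^+_\alpha+(-1)^\alpha c^-_\alpha=0\quad\text{for all }\alpha\in\N.
\end{equation}
Otherwise it is \emph{resonant}. The order $\nu$ is \emph{tame} if all points of $\nu^{-1}(\Z)$ are tame. In that case $Z(\nu)$ denotes the set of resonant points with $\nu\ge-n$.
\end{definition}

Nonresonance is an open condition in $\nu^{-1}(\Z)$, so $Z(\nu)$ is compact. We call $y_0$ a \emph{Morse--Bott point of type $(p,q)$} if $t=|u|^2-|v|^2$ in some coordinates $(u,v,w)\in\R^p\times\R^q\times\R^{2n-1-p-q}$ centered at $y_0$. Type $(0,0)$ means that $\nu$ is constant near $y_0$.

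\begin{proposition}\label{types}
Let $\nu(y_0)\in\Z$.

{\rm(i)} If $d\nu(y_0)\neq0$, then $y_0$ is tame and nonresonant.

{\rm(ii)} A Morse--Bott point of type $(p,q)$ is tame. It is resonant if and only if $p$ and $q$ are both even.

{\rm(iii)} If $\nu$ is real-analytic in some coordinates near $y_0$, then $y_0$ is tame.
\end{proposition}

\begin{proof}
In (i), $\mathcal I_g$ is rapidly decreasing for small $V$. Statement (iii) is the theorem that an oscillatory integral with analytic phase and an amplitude of sufficiently small support has an expansion \eqref{osc}; see \cite[Th.~6.3]{AGV}.

In (ii), stationary phase in $(u,v)$ gives
\[
\mathcal I_g(\tau)\sim|\tau|^{-(p+q)/2}e^{-i\frac\pi4(p-q)\operatorname{sgn}\tau}\sum_{l\in\N}b_l\tau^{-l},\qquad\tau\to\pm\infty.
\]
The $b_l$ are the same for both signs, and $b_0\ne0$ if $g\ge0$ and $g(y_0)>0$. If $p+q$ is odd, no integer exponent occurs. If $p+q$ is even and $\alpha=(p+q)/2+l$, then
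\[
d_\alpha=b_le^{-i\frac\pi4(p-q)}\bigl(1+(-1)^{\alpha+l}(-1)^{(p-q)/2}\bigr)
=b_le^{-i\frac\pi4(p-q)}\bigl(1+(-1)^p\bigr).\qedhere
\]
\end{proof}

A dependence on the parities of $p$ and $q$ is familiar from the distributions attached to quadratic forms \cite[Ch.~III]{GeS}. For a different problem, that of forms with singularities along a submanifold, Felder and Kazhdan \cite{FK} study finite parts defined by nonnegative Morse--Bott functions.

Next we localize the notion of parity. Let $W\subset S^*X$ be open and invariant under $\xi\mapsto-\xi$, and let $\kappa:W\to\{\pm1\}$ be even and locally constant. An operator in $\Psi^\nu$, or a holomorphic family, has \emph{parity $\kappa$ on $W$} if $\nu$ is even on $W$ and
\[
a_j(x,-\xi)=(-1)^j\kappa\,a_j(x,\xi)\quad\text{over $W$, for all }j.
\]
Each $\xi$-derivative and each factor $\xi_i$ changes $j$ by one. Hence parity is invariant under coordinate changes and multiplicative under composition. If $P$ has parity $1$ on $W$, the recursion for the resolvent parametrix shows that $P^{-s/m}$ has parity $1$ there too. An even-even operator of even order, for example a Laplacian, has parity $1$ everywhere.

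\begin{definition}\label{TRdef}
Let $\nu$ be tame, let $A\in\Psi^\nu$, and let $P$ be admissible. Suppose that one of the following holds:
\begin{itemize}
\item[(I)] $Z(\nu)=\emptyset$.
\item[(II)] $A$ has parity $\kappa$ on some $W\supset Z(\nu)$, with $\kappa=(-1)^{\nu+n+1}$ on $Z(\nu)$.
\end{itemize}
In case {\rm(II)}, $P$ is required to have parity $1$ on $W$. The canonical trace of $A$ is
\[
\TR A=C_0(A,P).
\]
\end{definition}

For constant $\nu$, (I) consists of the cases (1) and (2). For a constant integer $\nu\ge-n$ we have $Z(\nu)=S^*X$. Even-even parity then means $\kappa=(-1)^\nu$ and even-odd parity means $\kappa=(-1)^{\nu+1}$, so (II) consists of (3) and (4). We now justify the definition.

\begin{lemma}\label{trclass}
If $A\in\Psi^\nu$ is trace-class in $L^2(X,E)$, then $\zeta(A,P,\pm i\eps)\to\Tr A$ as $\eps\to0$. In particular, $C_0(A,P)=\Tr A$.
\end{lemma}

\begin{proof}
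For $\Re s\ge0$, the symbols of $P^{-s}$ are locally bounded in $S^0_{1,0}$, and $P^{-s}f$ is continuous in $s$ for smooth $f$. So $P^{-s}$ is locally bounded and strongly continuous on $L^2$. It follows that $\Tr(AP^{-s})$ is continuous for $\Re s\ge0$ and holomorphic for $\Re s>0$. By analytic continuation it equals $\zeta(A,P,s)$ at the nonreal points of the closed half-plane.
\end{proof}

\begin{lemma}\label{key}
Let $\nu$ be tame and let $t\in\nu+\Z$. Let $f(s,y)$ be entire in $s$, with values in the smooth functions supported in a fixed compact set $K\subset Y$. Put
\[
F(s)=\int_Y f(s,y)\,(s-t(y))^{-\sigma-1}dy .
\]
Then $\fp F$ exists. If no zero of $t$ in $K$ is resonant, then $\fp(sF)=0$, and $\fp F(cs)=\fp F(s)$ for all $c>0$.
\end{lemma}

\begin{proof}
Expand $f(s,y)$ to order $\sigma$ by Taylor's formula around $s=t(y)$. The remainder contributes an entire function. So $F$ is an entire function plus a finite sum of integrals
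\begin{equation}\label{K}
K_{\sigma}(s)=\sigma!\int_Y g(y)(s-t(y))^{-\sigma-1}dy,
\end{equation}
with various $\sigma$ and with $g$ supported in $K$ and independent of $s$. If $t\ne0$ on $\operatorname{supp}g$, then $K_\sigma$ is holomorphic at $0$. By a partition of unity we may therefore assume that $g$ is supported in a set $V$ as in Definition \ref{tame}.

We have
\[
\sigma!\,(\pm i\eps-t)^{-\sigma-1}=(\pm i)^{-\sigma-1}\int_0^\infty\tau^\sigma e^{-\eps\tau}e^{\mp i\tau t}\,d\tau .
\]
Let $k\in\N$ and $\beta=\sigma+1-k$. The mean of the values of $s^kK_\sigma(s)$ at $s=\pm i\eps$ is then
\begin{equation}\label{lap}
\tfrac12\, i^{-\beta}\eps^k\int_0^\infty e^{-\eps\tau}\,\tau^\sigma\bigl(\mathcal I_g(\tau)+(-1)^\beta\mathcal I_g(-\tau)\bigr)d\tau .
\end{equation}
Put $e_\alpha=c_\alpha^++(-1)^\beta c_\alpha^-$, so that $e_\beta=d_\beta$. By \eqref{osc}, the function multiplying $e^{-\eps\tau}$ equals
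\[
\sum_{\alpha<\sigma+1}\tau^{\sigma-\alpha}e_\alpha(\log\tau)+1_{\{\tau\ge1\}}\tau^{-1}e_{\sigma+1}(\log\tau)+R(\tau),\qquad R\in L^1(\R_+).
\]
The Laplace transform of $R$ has a limit as $\eps\to0$. That of the middle term is a polynomial in $\log\eps$ plus $o(1)$. A term of the sum has the Laplace transform
\[
\eps^{\alpha-\sigma-1}\int_0^\infty e^{-\tau}\tau^{\sigma-\alpha}e_\alpha(\log\tau-\log\eps)\,d\tau .
\]
Hence $\LIM$ of \eqref{lap} exists. For $k\ge1$ only $\alpha=\beta$ contributes to it, and
\begin{equation}\label{moment}
\fp(s^kK_\sigma)=\tfrac12\,i^{-\beta}\int_0^\infty e^{-\tau}\tau^{k-1}d_\beta(\log\tau)\,d\tau,\qquad 1\le k\le\sigma+1 .
\end{equation}
This is zero under \eqref{nonres}.

For $k=0$, \eqref{nonres} removes the middle term. Logarithms then occur only with negative powers of $\eps$, so replacing $\eps$ by $c\eps$ does not change the constant term.
\end{proof}

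\begin{theorem}\label{main}
Let $\nu$ be tame.

{\rm(i)} For every holomorphic family $A(s)$ of order $\nu-s$, and in every localization,
\begin{equation}\label{defect}
\begin{split}
\fp\Tr A(s)={}&\slint\tr a(0)\\
&+\sum_{j\le\bar\nu+n}\sum_\sigma\sigma!\,\fp\int_Y\psi(y)\frac{\tr\bigl(a_{j\sigma}(s,y)-a_{j\sigma}(0,y)\bigr)}{(s-t_j(y))^{\sigma+1}}\,dy .
\end{split}
\end{equation}
Here $\psi$ is any smooth function on $S^*X$ equal to $1$ near $Z(\nu)$, and all the finite parts exist. If the family satisfies {\rm(I)} or {\rm(II)}, the second line is zero, and $\fp\Tr A(cs)$ is independent of $c>0$.

{\rm(ii)} In both cases of Definition \ref{TRdef},
\[
\TR A=\slint\tr a .
\]
This number depends neither on $P$ nor on the localization. It equals $\Tr A$ if $A$ is trace-class.

{\rm(iii)} Let $A'\in\Psi^{\nu'}$ and $A''\in\Psi^{\nu''}$, where $\nu'$, $\nu''$ are smooth and $\nu'+\nu''=\nu$. Suppose that $Z(\nu)=\emptyset$, or that $A'$, $A''$ have parities $\kappa'$, $\kappa''$ on some $W\supset Z(\nu)$ with $\kappa'\kappa''=(-1)^{\nu+n+1}$ on $Z(\nu)$. Then
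\[
\TR([A',A''])=0 .
\]
\end{theorem}

\begin{proof}
(i) The finite parts exist by Lemma \ref{key}. Subtracting \eqref{fpint} from the finite part of \eqref{cont} gives \eqref{defect} with $\psi=1$, since the terms with $j>\bar\nu+n$ are holomorphic at $0$. We can write
\[
\tr\bigl(a_{j\sigma}(s,y)-a_{j\sigma}(0,y)\bigr)=sf(s,y)
\]
with $f$ entire in $s$. The resonant zeros of $t_j$ form the compact set $Z_j=Z(\nu)\cap\{t_j=0\}$. By Lemma \ref{key}, the $j$'th term does not change when we insert any factor equal to $1$ near $Z_j$. This proves \eqref{defect}. In case (I) we can take $\psi=0$, and the lemma gives the independence of $c$.

In case (II), $W_j=\{y\in W:\kappa(y)=(-1)^{j+1}\}$ is an open set containing $Z_j$ and invariant under $\xi\mapsto-\xi$. On $W_j$, $t_j$ is even and $a_{j\sigma}(s,\cdot)$ is odd. Take an even $\psi_j\in C_0^\infty(W_j)$ equal to $1$ near $Z_j$. Then
\[
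\int_Y\psi_j(y)\,\tr a_{j\sigma}(s',y)\,(s-t_j(y))^{-\sigma-1}dy=0\qquad(s'\in\C,\ s\notin\R).
\]
So the second line of \eqref{defect} vanishes. It also follows that we may insert $1-\psi_j$ in \eqref{cont}. After this, Lemma \ref{key} gives the independence of $c$.

(ii) Apply (i) to $AP^{-s/m}$. The left side of the resulting identity does not involve the localization, and the right side does not involve $P$. The last assertion is Lemma \ref{trclass}.

(iii) Take $P$ of parity $1$ everywhere. Cyclic permutation for large $\Re s$, followed by analytic continuation, gives
\[
\Tr([A',A'']P^{-s/m})=\Tr(A'[A'',P^{-s/m}]).
\]
The family on the right is holomorphic of order $\nu-s$, satisfies (I) or (II), and vanishes at $s=0$. By (i), the finite part of its trace is zero.
\end{proof}

The family used in (iii) is the one used by Melrose and Nistor \cite{MN}; see \cite[Prop.~3.1]{G}. For classical families with a constant integer $\nu\ge-n$, the second line of \eqref{defect} equals $\int_Y\tr\partial_sa_{\nu+n,0}(0,y)\,dy$. This is the formula of Paycha and Scott \cite{PS} for the constant term.

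\begin{corollary}\label{generic}
In each of the following situations, $\TR$ is defined on all of $\Psi^\nu$, equals $C_0(A,P)$ for every admissible $P$, and vanishes on all commutators of total order $\nu$:
\begin{itemize}
\item[(a)] The integers are regular values of $\nu$.
\item[(b)] $\nu$ is a Morse function on $S^*X$.
\item[(c)] $\nu=\nu(x)$ is a Morse function on $X$, and $n$ is odd.
\item[(d)] $\nu=\nu(x)$ is a Morse function on $X$, $n$ is even, and every critical point with an integer value $\ge-n$ has odd index.
\end{itemize}
\end{corollary}

\begin{proof}
We have $p+q=2n-1$ in (b), and $p+q=n$ in (c) and (d). So Proposition \ref{types} gives $Z(\nu)=\emptyset$ in all four situations.
\end{proof}

The orders in (b) form an open dense set, which is invariant under the addition of arbitrary real constants.

\begin{remark}
Here is an example on $X=\R/2\pi\Z$. Let $\nu(x)=-1+b+\cos x$ with $|b|\le1$. Put $Ae^{ikx}=|k|^{\nu(x)}e^{ikx}$ for $k\neq0$, $A1=0$, and $Pe^{ikx}=\max(1,|k|)e^{ikx}$. With $\zeta_R$ the Riemann zeta function,
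\[
\zeta(A,P,s)=\frac1\pi\int_0^{2\pi}\zeta_R(s-\nu(x))\,dx=\frac{2}{\sqrt{(s-b)^2-1}}+\text{an entire function}.
\]
For $|b|<1$, the two boundary values of the first term at $s=0$ are opposite. For $|b|=1$, its expansion contains only half-integer powers of $s$. In both cases
\[
\TR A=\frac1\pi\int_0^{2\pi}\Bigl(\zeta_R(-\nu(x))+\frac1{1+\nu(x)}\Bigr)dx .
\]
\end{remark}

\section{Resonance and other traces}

For any tame $\nu$ we can apply \eqref{defect} to the families $A(P^{-s/m}-P'^{\,-s/m'})$ and $A'[A'',P^{-s/m}]$, which vanish at $s=0$. It follows that $C_0(A,P)-C_0(A,P')$ and $C_0([A',A''],P)$ depend only on the germs along $Z(\nu)$ of finitely many symbol terms. So $C_0$ has the two properties of a quasi-trace in \cite[Sect.~2]{G}, and its defects are concentrated on $Z(\nu)$. We first show that each resonant point does produce a defect.

\begin{theorem}\label{iff}
Let $\nu$ be tame. Then $C_0(A,P)$ is independent of the admissible operator $P$ for all $A\in\Psi^\nu$ if and only if $Z(\nu)=\emptyset$.
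\end{theorem}

\begin{proof}
Sufficiency is part of Theorem \ref{main}. Let $y_0\in Z(\nu)$, $j=\nu(y_0)+n$ and $t=t_j$. Choose the localization with $\varphi_1=1$ near the base point of $y_0$. Choose an admissible $P$ of order $2$ whose principal symbol is $|\xi|^2I$ near that point.

By resonance, there are a function $g$ with arbitrarily small support near $y_0$ and a number $\beta\in\N$ with $d_\beta\ne0$. We arrange that $|t|<\frac12$ on $\operatorname{supp}g$. The function $e^{-\tau}d_\beta(\log\tau)$ on $\R_+$ has a Fourier transform that is holomorphic in a strip and not identically zero. Hence one of its moments is nonzero. So \eqref{moment} is nonzero for some $k\ge1$, with $\sigma=\beta+k-1$.

Let $A$ have the single symbol term $(\dim E)^{-1}r^{\nu-j}g\log^\sigma r\cdot I$. In \eqref{cont} for $AP^{-s/2}$, the term with index $j$ is the function $K_\sigma$ of \eqref{K}. The later terms are supported in $\operatorname{supp}g$, where $t_{j+1}<-\frac12$, so they are holomorphic at $0$. Thus $F(s)=\zeta(A,P,s/2)$ differs from $K_\sigma$ by a function holomorphic at $0$. Since $F(\pm i\eps)=O(\eps^{-\sigma-1})$, we get for real $b$
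\[
C_0(A,e^{2b}P)=\fp(e^{-bs}F)=\fp F+\sum_{l=1}^{\sigma+1}\frac{(-b)^l}{l!}\fp(s^lK_\sigma).
\]
This polynomial in $b$ is not constant.
\end{proof}

For constant order, the parity condition is necessary for each individual operator. For classical $A$ this can also be read off from the defect formula of Okikiolu and Kontsevich--Vishik, recalled in \cite[(3.5)]{G}.

\begin{proposition}
Let $\nu\ge-n$ be a constant integer and let $A\in\Psi^\nu$. Then $C_0(A,P)$ is the same for all admissible even-even $P$ of order $2$ if and only if $A$ is the sum of an operator satisfying {\rm(3)} or {\rm(4)} and an operator in $\Psi^{-n-1}$.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{main} and Lemma \ref{trclass}. For necessity, split the terms of the localized symbol into even and odd parts and sum asymptotically. After subtracting an operator satisfying (II), we may assume that $A$ has parity $(-1)^{\nu+n}$.

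Suppose that the first nonzero term $a_j$ has $k=\nu+n-j\ge0$. Let $a_{jl}$ be the coefficient of its highest power of $\log r$. It has the parity $(-1)^k$ in $\omega$, and up to a positive factor it is invariantly defined.

Take an admissible even-even $P$ of order $2$ with positive scalar principal symbol $p_2$. Put $P'=P+B$, where $B$ is a small classical even-even operator of order $2-k$ with principal symbol $b$. The family $A(P'^{\,-s/2}-P^{-s/2})$ has order $-n-s$ and vanishes at $s=0$. Let $F$ be its trace, which is meromorphic. The hypothesis for the pairs $cP$, $cP'$ shows that $c^{-s/2}F(s)$ has constant term $0$ for all $c>0$. Hence $F(s)=O(s)$.

On $r=1$, the leading symbol of $P'^{\,-s/2}-P^{-s/2}$ is $-\frac s2\gamma+O(s^2)$. Here $\gamma=b/p_2$ if $k\ge1$, and $\gamma=\log(I+b/p_2)$ if $k=0$. By \eqref{cont}, the coefficient of $s^{-l}$ in $F$ is
\[
-\tfrac{l!}2\int_Y\tr(a_{jl}\gamma)\,dy .
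\]
We can choose $b$ so that $\gamma$ is $a_{jl}^*$ times a small positive even function. The coefficient is then nonzero, a contradiction.
\end{proof}

We now turn to functionals that need not come from a zeta function. Put $\Psi^{\nu+\Z}=\bigcup_{k\in\Z}\Psi^{\nu+k}$. We call a linear functional on this space \emph{tracial} if it vanishes on $[D,A]$ for all differential operators $D$ and all $A\in\Psi^{\nu+\Z}$. As in \cite{MSS} and \cite{P}, we use that derivatives of symbols correspond to commutators.

Fix a chart and let $t\in\nu+\Z$. Let $g(y,L)$ be a polynomial in $L$ whose coefficients are smooth matrix functions of $y$ with compact support. Put
\[
A_t(g)=\OP\bigl(\chi(r)r^{t(y)-n}g(y,\log r)\bigr)\varphi,
\]
where $\varphi$ is a cutoff in the chart, equal to $1$ near the $x$-support of $g$.

\begin{lemma}\label{div}
Let $T$ be tracial and equal to $c\Tr$ on smoothing operators, and write $T_t(g)=T(A_t(g))$. For every vector field $\mathcal V$ in the variable $y$, with divergence taken with respect to $dy$,
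\begin{align}
T_t\bigl((t+\partial_L)g\bigr)&=-c\int_0^\infty\chi'(r)\int r^{t(y)}\tr g(y,\log r)\,dy\,dr,\label{radial}\\
T_t\bigl(e^{-Lt}\dv(e^{Lt}g\,\mathcal V)\bigr)&=0.\label{tang}
\end{align}
\end{lemma}

\begin{proof}
Let $b$ be a symbol with $\varphi=1$ near its $x$-support, and let $\tilde\varphi=1$ near $\operatorname{supp}\varphi$. Then
\begin{align*}
[\tilde\varphi x_k,\OP(b)\varphi]&=i\OP(\partial_{\xi_k}b)\varphi,\\
[\tilde\varphi\partial_{x_k},\OP(b)\varphi]&=\OP(\partial_{x_k}b)\varphi+\OP(b)(\partial_{x_k}\varphi).
\end{align*}
The last term has a smooth kernel that vanishes near the diagonal, so $T$ is zero on it. For the same reason $T_t$ does not depend on $\varphi$. Thus $T$ vanishes on symbols that are divergences in $(x,\xi)$ of fields whose components have order in $\nu+\Z$.

The field $\chi r^{t-n}g\,\mathcal V$, which is tangent to the spheres $r=\text{const}$, gives \eqref{tang}. The field $\chi r^{t-n}g\;\xi\cdot\partial_\xi$ has the divergence
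\[
\chi r^{t-n}(t+\partial_L)g+\chi'r^{t-n+1}g .
\]
The second term is smoothing, and its trace is the integral in \eqref{radial}.
\end{proof}

\begin{theorem}\label{noext}
Suppose that every point of $\nu^{-1}(\Z)$ is regular or Morse--Bott. The trace on smoothing operators extends to a tracial functional on $\Psi^{\nu+\Z}$ if and only if none of these points is of type $(p,q)$ with $p$ and $q$ both even.
\end{theorem}

\begin{proof}
If there is no such point, then $Z(\nu+k)=\emptyset$ for all $k$, and $\TR$ is an extension.

Let $y_0$ be such a point, and suppose that $T$ is an extension. Group the coordinates $(u,v)$ into pairs $z_1,\dots,z_d\in\R^2$, where $d=(p+q)/2$, so that
\[
t=\nu-\nu(y_0)=\sum_{i=1}^d e_i\rho_i,\qquad\rho_i=|z_i|^2,\quad e_i=\pm1 .
\]
Take $f\in C_0^\infty(\R)$ with small support and $f(0)=1$. Put $\Theta_i=e^{e_iL\rho_i}f(\rho_i)$ and $G_i=-\partial\Theta_i/\partial\rho_i$. Then
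\begin{equation}\label{thom}
\int_{\R^2}G_i\,dz_i=\pi,\qquad
\partial_LG_i=-e_i\,\partial_{\rho_i}(\rho_i\Theta_i)=-\tfrac{e_i}2\dv_{z_i}(z_i\Theta_i).
\end{equation}
Write $dy=\mathcal J\,dz\,dw$, and take $h(w)$ with small support and integral $1$. Define $g$ by
\[
e^{Lt}g=(\dim E)^{-1}\mathcal J^{-1}h\,G_1\cdots G_d\cdot I .
\]
This $g$ is a polynomial in $L$. By \eqref{thom}, $(t+\partial_L)g=e^{-Lt}\partial_L(e^{Lt}g)$ is a sum of $d$ terms of the form in \eqref{tang}, with $\mathcal V=z_i\cdot\partial_{z_i}$. So the left side of \eqref{radial} is $0$. But $\int e^{Lt}\tr g\,dy=\pi^d$ for all $L$, so the right side is $-\pi^d$. This is a contradiction.
\end{proof}

The case $d=0$ is the known obstruction for constant integer order; cf.\ \cite{L}, \cite{MSS}.

For the rest of this section, let the integers be regular values of $\nu$. Then $\nu^{-1}(\Z)$ is a compact hypersurface, with components $\Sigma_1,\dots,\Sigma_b$. The push-forward under $t_j$ of a smooth density has a smooth density near $0\in\R$, so we can define
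\begin{equation}\label{res}
\res A=\sum_{j,\sigma}(-\partial_t)^\sigma\bigl[(t_j)_*(\tr a_{j\sigma}\,dy)\bigr]\Big|_{t=0}.
\end{equation}
Only finitely many terms are nonzero. Let $\res_iA$ be the part of \eqref{res} that comes from $\Sigma_i$.

The function \eqref{K} is the Cauchy transform of $(-\partial_t)^\sigma t_*(g\,dy)$, so near $0$ it is smooth up to the real axis from either side. By the first step in the proof of Lemma \ref{key}, the same holds for the integrals $F$ of that lemma, and hence for the trace of every holomorphic family. The differences $a_{j\sigma}(s,y)-a_{j\sigma}(0,y)$ contain a factor $s$ and do not affect the limits at $0$. From $(\pm i0-t)^{-1}=-\mathrm{p.v.}\,t^{-1}\mp i\pi\delta_0$ we therefore obtain
\begin{equation}\label{plemelj}
\lim_{\eps\to0+}\Tr A(\pm i\eps)=\TR A(0)\mp i\pi\res A(0).
\end{equation}

\begin{theorem}\label{class}
Let the integers be regular values of $\nu$.

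{\rm(i)} The functionals $\res_1,\dots,\res_b$ on $\Psi^{\nu+\Z}$ are invariantly defined and linearly independent. They vanish on trace-class operators and on all commutators with total order in $\nu+\Z$.

{\rm(ii)} The tracial functionals that agree with $\Tr$ on $\Psi^{\nu-k}$ for some large $k$ are exactly the functionals $\TR+\sum_ic_i\res_i$, $c_i\in\C$.
\end{theorem}

\begin{proof}
(i) By \eqref{plemelj}, $\res$ is invariantly defined. It vanishes on trace-class operators by Lemma \ref{trclass}, and on commutators by the argument for Theorem \ref{main}(iii).

Let $Q_i$ be classical of order $0$, with full symbol $I$ near $\Sigma_i$ and $0$ near the other components. Then $\res_iA=\res(Q_iA)$, and
\[
Q_i[A',A'']=[Q_iA',A'']+[A'',Q_i]A' .
\]
The symbol terms of the last operator vanish near $\nu^{-1}(\Z)$. So $\res_i$ has the same three properties. Linear independence is clear from \eqref{res}.

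(ii) Subtracting $\TR$, we consider a tracial $T$ that vanishes on $\Psi^{\nu-k}$. Modulo that space, every operator is a finite sum of operators $A_t(g)$. Lemma \ref{div} applies with $c=0$. Commutators with constant matrices, multiplied by a cutoff, show that $T_t(g)$ depends only on $\tr g$. So we may take $g$ scalar. Where $t\ne0$, the operator $t+\partial_L$ is invertible on polynomials in $L$. Hence $T_t(g)=0$ if $g$ is supported there.

Near a zero of $t$, take a small coordinate box with coordinates $(t,w)$, and absorb the Jacobian of $dy$ into $g$. By \eqref{tang} with $\mathcal V=\partial_t$, we have $T_t(Lg)=-T_t(\partial_tg)$. Therefore
\[
T_t\Bigl(\sum_\sigma g_\sigma L^\sigma\Bigr)=T_t(g^0),\qquad g^0=\sum_\sigma(-\partial_t)^\sigma g_\sigma .
\]
For $g$ independent of $L$, \eqref{radial} and \eqref{tang} give $T_t(tg)=0$ and $T_t(\partial_{w_l}g)=0$. A test function $g^0$ in the box with $\int g^0(0,w)\,dw=0$ is a sum of terms of these two kinds. Hence $T_t(g^0)$ is a constant multiple of $\int g^0(0,w)\,dw$.

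In view of \eqref{res}, $T$ is thus a constant multiple of $\res$ on the operators whose symbol terms are supported in the box. Two boxes that share a point of $\nu^{-1}(\Z)$ give the same constant, so the constant has a single value $c_i$ along $\Sigma_i$. A microlocal partition of unity now gives $T=\sum c_i\res_i$.
\end{proof}

For constant noninteger $\nu$ we have $b=0$, and (ii) is the log-polyhomogeneous version of the uniqueness theorem in \cite{MSS}. In general, \eqref{plemelj} singles out $\TR$ as the mean of the two limits from nonreal orders.

\section{Resolvent expansions and higher coefficients of zeta functions}

Write $\mu=-\lambda$. For variable order, the powers of $\mu$ in the resolvent trace fill out intervals. We describe the expansion by a distribution in the exponent, in the spirit of Schulze's continuous asymptotics \cite{Sch}.

Let $P$ be admissible. Choose $\theta_0<\pi$ such that the spectra of $P$ and of its principal symbol lie in $|\arg\lambda|<\theta_0$. Let $\mathcal C$ be the boundary of $\{|\arg\lambda|<\theta_0,\ |\lambda|>\varrho\}$ for a small $\varrho>0$.

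We use the following result of Grubb and Seeley \cite[Sect.~2]{GS}, which is also recalled in the proof of \cite[Th.~1.3]{G}. For $\lambda\in\mathcal C$ and every $J$, the resolvent is locally of the form
\begin{equation}\label{GSfact}
(P-\lambda)^{-1}=\sum_{j<J}\OP\bigl(\chi q_j(x,\xi,\lambda)\bigr)+R_J(\lambda),
\end{equation}
where $\lambda R_J(\lambda)$ is bounded in $\OP S^{-J}_{1,0}$. The $q_j$ are the usual parametrix terms. They are rational in $\lambda$, with poles at the eigenvalues of the principal symbol, and homogeneous of degree $-m-j$ in $(\xi,|\lambda|^{1/m})$.

\begin{theorem}\label{resolvent}
Let $\nu$ be any smooth order, let $A\in\Psi^\nu$, and let $N$ be an integer with $N>c_0=\max\{0,(\bar\nu+n)/m\}$. Put
\[
\Phi(z)=\frac{\Gamma(z)\Gamma(N-z)}{\Gamma(N)}\,\zeta(A,P,z),\qquad
\Lambda(t)=\frac{\Phi(t-i0)-\Phi(t+i0)}{2\pi i}.
\]

{\rm(i)} $\Lambda$ is a distribution on $(-\infty,N)$ with support in $(-\infty,c_0]$. Let $M>0$, and let $\phi\in C_0^\infty((-\infty,N))$ equal $1$ near $[-M,c_0]$. Then
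\begin{equation}\label{exp}
\Tr\bigl(A(P+\mu)^{-N}\bigr)=\bigl\langle\Lambda(t),\phi(t)\mu^{t-N}\bigr\rangle+O(|\mu|^{-M-N})
\end{equation}
as $\mu\to\infty$ in closed subsectors of $|\arg\mu|<\pi-\theta_0$. These asymptotic formulas determine $\Lambda$.

{\rm(ii)} Let $k\in\N$ and $M>k$. If $AP^k\in\Psi^{\nu+mk}$ and $P$ are as in Definition \ref{TRdef}, then the point mass of $\Lambda$ at $-k$ is
\begin{equation}\label{mass}
\LIM_{\eps\to0}\Bigl\langle\Lambda(t),\frac{\phi(t)\,\eps^2}{(t+k)^2+\eps^2}\Bigr\rangle=\binom{-N}{k}\TR(AP^k).
\end{equation}
In particular, the point mass belonging to $\mu^{-N}$ is $\TR A$.

{\rm(iii)} If the integers are regular values of $\nu$, then near $t=-k$
\[
\Lambda=\binom{-N}k\Bigl(\TR(AP^k)\,\delta_{-k}+\mathrm{p.v.}\frac{f_k(t)}{t+k}\Bigr),
\]
where $f_k$ is smooth and $f_k(-k)=\res(AP^k)$.
\end{theorem}

\begin{proof}
(i) We first show that for every $\theta>\theta_0$,
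\begin{equation}\label{strip}
\zeta(A,P,z)=O(e^{\theta|\Im z|})\quad\text{for $|\Im z|\ge1$ and bounded }\Re z .
\end{equation}
Since $\zeta(A,P,z-k)=\zeta(AP^k,P,z)$ for $k\in\Z$, we may assume $1\le\Re z\le2$. Insert \eqref{GSfact} in
\[
P^{-z}=\frac i{2\pi}\int_{\mathcal C}\lambda^{-z}(P-\lambda)^{-1}d\lambda .
\]
On $\mathcal C$ we have $|\lambda^{-z}|\le|\lambda|^{-\Re z}e^{\theta_0|\Im z|}$. So the homogeneous terms of $P^{-z}$ are $O(e^{\theta_0|\Im z|})$ in $C^\infty$ on $r=1$, and the remainder satisfies the same estimate in $\OP S_{1,0}^{-J}$. Composition with $A$ involves finitely many derivatives of $r^{-mz}$, which cost a power of $|z|$. For large $J$, all terms in \eqref{cont} therefore satisfy \eqref{strip}.

By \eqref{cont}, $\Phi$ is locally bounded by a power of $|\Im z|^{-1}$ near the real axis. Hence its boundary values exist as distributions. Such a function is holomorphic across every interval where its two boundary values agree; see \cite[Th.~3.1.11, 3.1.12]{H}. As $\Phi$ is holomorphic near $(c_0,N)$, $\Lambda$ vanishes there.

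Fix $c\in(c_0,N)$. For $|\arg\lambda-\arg\mu|<\pi$,
\[
(\lambda+\mu)^{-N}=\frac1{2\pi i}\int_{\Re z=c}\frac{\Gamma(z)\Gamma(N-z)}{\Gamma(N)}\mu^{z-N}\lambda^{-z}dz .
\]
Integration over $\mathcal C$ against the resolvent gives the same formula with $P$ in place of $\lambda$. For $c_0<c'<c$, the operator $AP^{-c'}$ is trace-class, and $\|P^{c'-z}\|=O(e^{\theta_0|\Im z|})$ on $\Re z=c$. The product of the gamma functions is $O(|z|^{C}e^{-\pi|\Im z|})$ in vertical strips. So we may take traces under the integral:
\begin{equation}\label{mellin}
\Tr\bigl(A(P+\mu)^{-N}\bigr)=\frac1{2\pi i}\int_{\Re z=c}\Phi(z)\mu^{z-N}dz .
\end{equation}

Put
\[
\Phi_1(z)=\bigl\langle\phi\Lambda,e^{(z-t)^2}(z-t)^{-1}\bigr\rangle .
\]
This function has Gaussian decay in vertical strips, and its jump across the real axis is $\phi\Lambda$. So $\Phi-\Phi_1$ is holomorphic near $-M\le\Re z\le c$. By \eqref{strip}, we can move its part of \eqref{mellin} to $\Re z=-M$, where it is $O(|\mu|^{-M-N})$. For $\Phi_1$ we move the line to the left of $\operatorname{supp}\phi$. By Cauchy's formula this gives $\langle\phi\Lambda,\mu^{t-N}\rangle+O(|\mu|^{-M-N})$, which proves \eqref{exp}.

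For uniqueness, let $\Lambda'$ be a compactly supported distribution with $\langle\Lambda',\mu^t\rangle=O(\mu^{-M})$ as $\mu\to+\infty$. Then
\[
\langle\Lambda',(z-t)^{-1}\rangle=\int_1^\infty\mu^{-z-1}\langle\Lambda',\mu^t\rangle\,d\mu
\]
extends holomorphically to $\Re z>-M$. Hence its jump $\Lambda'$ vanishes for $t>-M$.

(ii) The difference $\Phi(z)-\langle\phi\Lambda,(z-t)^{-1}\rangle$ is holomorphic at $-k$. The mean of $s/(s-k-t)$ over $s=\pm i\eps$ is $\eps^2/((t+k)^2+\eps^2)$. So the left side of \eqref{mass} equals $\fp\bigl(s\Phi(s-k)\bigr)$. We have
\begin{equation}\label{local}
s\Phi(s-k)=h(s)\,\zeta(AP^k,P,s),
\end{equation}
where $h$ is holomorphic at $0$ and $h(0)=\binom{-N}k$. Since $\zeta(AP^k,P,\pm i\eps)$ grows at most like a power of $\eps^{-1}$, we may replace $h$ by a Taylor polynomial. Now apply Theorem \ref{main}(i), with $c=m$, to the family $h(s/m)AP^kP^{-s/m}$.

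(iii) Near $0$, the right side of \eqref{local} is smooth up to the real axis from both sides. Divide by $s$, and use $(t\mp i0)^{-1}=\mathrm{p.v.}\,t^{-1}\pm i\pi\delta_0$ together with \eqref{plemelj}.
\end{proof}

For constant $\nu$, $\Phi$ is meromorphic, and $\Lambda$ is a sum of delta functions and their derivatives. Then \eqref{exp} is the expansion in powers and logarithms of \cite{GS} and \cite{L}, and the left side of \eqref{mass} is the coefficient of $\mu^{-k-N}$. In the cases (3) and (4), the integrals in \eqref{cont} with even $t_j$ vanish. For even $m$ this gives the reduced expansions \cite[(1.41), (3.30)]{G}.

\begin{remark}\label{noninv}
Suppose that only the principal symbol of $P$ is known to have no eigenvalues in $(-\infty,0]$. Let $\Pi$ be the spectral projection for the finitely many eigenvalues of $P$ in that interval. It is smoothing and of finite rank, and $P_1=P+c\Pi$ is admissible for large $c$. For large $\mu$, the two resolvent traces differ by the convergent series
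\[
\sum_{k\ge1}\binom{-N}k\Tr\bigl(A(P^k-P_1^k)\bigr)\mu^{-k-N}.
\]
So \eqref{exp} and \eqref{mass} hold for $P$ as well, once the corresponding point masses are added to the distribution $\Lambda$ of $P_1$.
\end{remark}

Finally, for tame $\nu$ and $l\ge1$ we put
\[
C_l(A,P)=\tfrac1{l!}\fp\,\zeta^{(l)}(A,P,s/m),
\]
where $\zeta^{(l)}$ is the $l$'th derivative in the last variable. For constant $\nu$ these are the higher Laurent coefficients. The next statement therefore contains \cite[Cor.~3.8]{G}.

\begin{corollary}
Let $A$ and $P$ be as in Definition \ref{TRdef}. Then
\[
C_l(A,P)=\tfrac1{l!}\TR\bigl(A(-\log P)^l\bigr),\qquad l\in\N .
\]
If the integers are regular values of $\nu$, the function $\frac12\bigl(\zeta(A,P,t+i0)+\zeta(A,P,t-i0)\bigr)$ is smooth near $t=0$, and these numbers are its Taylor coefficients.
\end{corollary}

\begin{proof}
The operator $\log P=-\partial_sP^{-s}|_{s=0}$ belongs to $\Psi^0$, and it has parity $1$ wherever $P$ has. So $A(-\log P)^l\in\Psi^\nu$ satisfies (I) or (II). Since
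\[
\zeta^{(l)}(A,P,s)=\zeta(A(-\log P)^l,P,s),
\]
the formula follows from Theorem \ref{main}(ii). The last assertion follows from the smoothness up to the real axis shown before \eqref{plemelj}.
\end{proof}

\end{document}
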